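\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,twoside]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\W}{\mathbb W}
\newcommand{\alg}{\mathscr A}
\newcommand{\test}{\mathscr T}
\newcommand{\FC}{\mathrm{FC}^\infty}
\newcommand{\PM}{\mathcal P_2(\M)}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rmD}{\mathrm D}
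\newcommand{\rmB}{\mathrm B}
\newcommand{\rmC}{\mathrm C}
\newcommand{\Emp}{\mathsf E}
\newcommand{\Av}{\mathsf A}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\pCE}{\mathsf{pCE}}
\newcommand{\lin}[1]{\mathsf L_{#1}}
\newcommand{\pphi}{{\boldsymbol\phi}}
\newcommand{\ff}{{\boldsymbol f}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\topic}[1]{\par\medskip\noindent\textbf{\emph{#1.}}\ }
\newcommand{\step}[2]{\par\smallskip\noindent(#1) \emph{#2}}

\title[Cylinder functions and empirical measures]
{Density of cylinder functions in Wasserstein Sobolev spaces
via empirical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fornasier, Savar\'e and Sodini
that cylinder functions are dense in energy in
$H^{1,2}(\PM,W_2,\mm)$, and hence that this space is Hilbertian. Here
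$\mm$ is any finite positive Borel measure on $\PM$, and $\M$ is a
Euclidean space, a complete Riemannian manifold or a separable Hilbert
space.

The approximation is obtained by restricting a Lipschitz function to
empirical measures, smoothing, and averaging over independent samples.
Its energy is controlled by Jensen's inequality and the law of large
numbers. No Kantorovich potentials, Hopf--Lax semigroup or isometric
embedding are needed.

By a separate argument we also obtain a short proof of the density
criterion of the same authors for general algebras of Lipschitz
functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\sfd)$ be a complete and separable metric space with a finite
positive Borel measure $\mm$, and let $p\in(1,\infty)$. The relaxation
approach to metric Sobolev spaces \cite{Cheeger,AGS14,AGS13} starts from
the asymptotic Lipschitz constant and the pre-Cheeger energy of a bounded
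Lipschitz function,
\begin{equation}\label{eq:pCE}
 \lip f(x):=\lim_{r\downarrow0}\Lip\big(f,\rmB(x,r)\big),\qquad
 \pCE_p(f):=\int_X(\lip f)^p\dd\mm,\qquad f\in\Lip_b(X).
\end{equation}
The Cheeger energy $\CE_p$ is the lower semicontinuous envelope of
$\pCE_p$, and $H^{1,p}(X,\sfd,\mm)$ consists of the $L^p$ functions on
which it is finite.

\topic{Density in energy of subalgebras}
An algebra $\alg\subset\Lip_b(X)$ is dense in $p$-energy if the
restriction of $\pCE_p$ to $\alg$ still has $\CE_p$ as its envelope.
Properties of $\pCE_p$ on $\alg$ can then be transferred to $\CE_p$: for
instance, if $\pCE_2$ is quadratic on $\alg$, then $H^{1,2}$ is a Hilbert
space. Extending a result of Savar\'e \cite{Savare}, Fornasier, Savar\'e
and Sodini proved in \cite[Theorem 2.13]{FSS} that a unital separating
algebra is dense in $p$-energy as soon as
\begin{equation}\label{eq:criterion}
 \text{the constant $1$ is a $(p,\alg)$-relaxed gradient of }
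 \sfd_y:=\sfd(\cdot,y)
\end{equation}
for every $y$ in a dense subset of $X$ (the definitions are recalled in
Section \ref{sec:metric}).

\topic{The Wasserstein Sobolev space}
Let $\M$ be $\R^d$, a complete Riemannian manifold or a separable Hilbert
space, and let $X=\PM$ with the Wasserstein distance $W_2$. Cylinder
functions are the polynomials in the linear functionals
$\mu\mapsto\int\phi\dd\mu$, where $\phi$ is a smooth test function. The
main theorem of \cite{FSS} states that, \emph{for every finite positive
Borel measure $\mm$ on $\PM$, cylinder functions are dense in $2$-energy
and $H^{1,2}(\PM,W_2,\mm)$ is a Hilbert space.}

The proof in \cite{FSS} has three parts. The criterion
\eqref{eq:criterion} is established through the Hopf--Lax semigroup and
the calculus of relaxed gradients. It is then verified for
$W_2(\cdot,\nu)$ on $\mathcal P_2(\R^d)$, using a regularization of both
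measures, Brenier's theorem, and the uniqueness and stability of
Kantorovich potentials. Finally, Hilbert spaces are reached by projection,
and manifolds by Nash's embedding theorem, the superposition principle and
the identification with Newtonian spaces. The theorem was extended to
other exponents and base spaces in \cite{Sodini}, and a counterpart of the
criterion for BV functions was obtained by duality in \cite{PS}. The
recent account \cite{FS} also presents the approximation of distance
functions as the route to density.

\topic{Approximation by empirical measures}
We prove the theorem, for all three classes of base spaces, by
approximating an arbitrary $F\in\Lip_b(\PM)$ directly. For $x\in\M^n$ and
$g:\M^n\to\R$ let
\begin{equation}\label{eq:EA}
 \Emp_n(x):=\frac1n\sum_{i=1}^n\delta_{x_i},\qquad
 \Av_ng(\mu):=\int_{\M^n}g\dd\mu^{\otimes n}.
\end{equation}
If $g$ is a sum of tensor products of test functions, then $\Av_ng$ is a
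cylinder function. The proof rests on the two pointwise inequalities
\begin{equation}\label{eq:two}
 \big(\lip(F\circ\Emp_n)\big)^2\le\frac1n\,(\lip F)^2\circ\Emp_n,\qquad
 (\lip\Av_ng)^2\le n\,\Av_n\big(|\nabla g|^2\big).
\end{equation}
When $g$ is a smoothing of $F\circ\Emp_n$, the factors $1/n$ and $n$
cancel. What remains is the average of $(\lip F)^2$ over empirical
measures of $\mu$. Since $\lip F$ is upper semicontinuous, the law of
large numbers bounds this average asymptotically by $(\lip F(\mu))^2$.

The functions $\Av_n(F\circ\Emp_n)$ are the Bernstein polynomials of $F$,
and they are not new. They are used in mean field theory
\cite[Theorem 5.92]{CD} and for uniform approximation
\cite[Section 4.4]{Peyre}. The closest work is that of Cosso and Martini
\cite[Section 4]{CM}, who combine them with mollification to approximate a
Lipschitz function on $\mathcal P_2(\R^d)$ by smooth functions with the
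same \emph{global} Lipschitz constant. Our observation is that this
construction also controls the \emph{asymptotic} Lipschitz constant, and
that this suffices for density in energy. On the base space we use
classical smoothing arguments: see \cite{GW} for manifolds, and
\cite{Savare,Pasqualetto} for Banach spaces, where the upper
semicontinuity of $\lip f$ plays the same role.

\topic{Plan of the paper}
\textbf{Section \ref{sec:metric}} recalls the definition of the Cheeger
energy. \textbf{Section \ref{sec:base}} contains the two classical tools,
the law of large numbers and smoothing on $\M^n$. The density theorem
(Theorem \ref{thm:main}) and Hilbertianity (Corollary \ref{cor:Hilbert})
are proved in \textbf{Section \ref{sec:main}}. The criterion
\eqref{eq:criterion} is not used in these proofs. Since it is of
independent interest, we give a short proof of it in
\textbf{Section \ref{sec:criterion}}. No result of \cite{FSS} is assumed.

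\section{Metric Sobolev spaces and density in energy}\label{sec:metric}

Let $(X,\sfd,\mm)$ and $p$ be as in the Introduction, and let $\alg$ be a
linear subspace of $\Lip_b(X)$. We give $L^0(X,\mm)$ the metrizable
topology of convergence in measure. For $f\in\Lip_b(X)$ the function
$\lip f$ is bounded and upper semicontinuous, and $f\mapsto\lip f(x)$ is a
seminorm for each $x$. The Cheeger energy of $f\in L^0(X,\mm)$ is
\begin{equation}\label{eq:CE}
 \CE_p(f):=\inf\Big\{\liminf_{k\to\infty}\pCE_p(f_k):\
 f_k\in\Lip_b(X),\ f_k\to f\text{ in }L^0\Big\}.
\end{equation}
By a diagonal argument, $\CE_p$ is lower semicontinuous in $L^0$ and every
$f$ has an \emph{optimal sequence}, that is, $f_k\in\Lip_b(X)$ with
$f_k\to f$ in $L^0$ and $\pCE_p(f_k)\to\CE_p(f)$. We set
$D^{1,p}:=\{\CE_p<\infty\}$ and $H^{1,p}:=D^{1,p}\cap L^p$. The latter is
a Banach space with norm $(\|f\|_{L^p}^p+\CE_p(f))^{1/p}$.

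A function $G\in L^p$ is a \emph{$(p,\alg)$-relaxed gradient} of $f$ if
there are $f_k\in\alg$ such that $f_k\to f$ in $L^0$ and $\lip f_k$
converges weakly in $L^p$ to some $\tilde G\le G$. By Mazur's lemma,
applied to an a.e.\ convergent subsequence, and by weak compactness, this
is equivalent to the existence of $g_k\in\alg$ and $G_k\in L^p$ with
\begin{equation}\label{eq:Mazur}
 g_k\to f\text{ in }L^0,\qquad \lip g_k\le G_k,\qquad
 G_k\to G\text{ strongly in }L^p.
\end{equation}
For $\alg=\Lip_b(X)$ we just speak of relaxed gradients. By
\eqref{eq:Mazur}, the relaxed gradients of $f\in D^{1,p}$ form a convex
set and satisfy $\|G\|_{L^p}^p\ge\CE_p(f)$. If $(f_k)$ is optimal, every
weak limit point of $(\lip f_k)$ is a relaxed gradient attaining this
bound. The uniform convexity of $L^p$ then gives the familiar facts
\cite{AGS14,AGS13}: there is a unique relaxed gradient $|\rmD f|_\star$ of
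minimal norm, $\CE_p(f)=\int|\rmD f|_\star^p\dd\mm$, and
\begin{equation}\label{eq:strong}
 \lip f_k\to|\rmD f|_\star\text{ strongly in $L^p$ for every optimal
 sequence }(f_k).
\end{equation}

\begin{definition}[Density in energy]
$\alg$ is \emph{dense in $p$-energy} if for every $f\in D^{1,p}$ there are
$f_k\in\alg$ with $f_k\to f$ $\mm$-a.e.\ and $\lip f_k\to|\rmD f|_\star$
strongly in $L^p$.
\end{definition}

\begin{lemma}[Reduction to Lipschitz functions]\label{le:reduction}
Let $q\in\{0\}\cup[1,\infty)$. Suppose that for every $f\in\Lip_b(X)$
there are $g_k\in\alg$ with
\begin{equation}\label{eq:goal}
 g_k\to f\text{ in }L^q,\qquad
 \limsup_{k\to\infty}\pCE_p(g_k)\le\pCE_p(f).
\end{equation}
Then $\alg$ is dense in $p$-energy, and for $f\in D^{1,p}\cap L^q$ the
approximating sequence can be chosen to converge in $L^q$ as well.
\end{lemma}

\begin{proof}
Let $(f_k)$ be optimal for $f\in D^{1,p}$. If $q\ge1$ and $f\in L^q$, we
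may assume that $f_k\to f$ in $L^q$. Indeed, the truncation
$T_Rs:=(-R)\vee(s\wedge R)$ does not increase $\pCE_p$, and
$\lim_R\lim_kT_Rf_k=f$ in $L^q$, so we can pass to a diagonal sequence.
Applying \eqref{eq:goal} to each $f_k$ and diagonalizing again, we obtain
an optimal sequence in $\alg$. We extract an a.e.\ convergent subsequence
and use \eqref{eq:strong}.
\end{proof}

\section{Wasserstein spaces and functions of finitely many points}
\label{sec:base}

The base space $(\M,\sfd)$ and the vector space $\test$ of test functions
are as follows.
\begin{enumerate}[(A)]
\item $\M$ is a smooth, connected, complete Riemannian manifold (for
instance $\R^d$), and $\test:=\rmC_c^\infty(\M)$.
\item $\M$ is a Hilbert space with orthonormal basis $(e_j)_{j\in\N}$, and
$\test$ is spanned by the functions $\varphi\circ\pi^d$, where $d\in\N$,
$\varphi\in\rmC_c^\infty(\R^d)$ and
$\pi^d(x):=(\langle x,e_j\rangle)_{j\le d}$. Here $\exp_xv:=x+v$.
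\end{enumerate}
In both cases, given $x,y\in\M$ we can write $y=\exp_xv$ with
$|v|=\sfd(x,y)$. Every $u\in\test$ is bounded and has bounded gradient and
Hessian, so that
\begin{equation}\label{eq:Taylor}
 \big|u(\exp_xv)-u(x)-\langle\nabla u(x),v\rangle\big|\le C_u|v|^2
 \qquad\text{for all }x\in\M,\ v\in T_x\M.
\end{equation}
We give $\M^n$ the product structure, with distance
$\sfd_n(x,y):=(\sum_i\sfd^2(x_i,y_i))^{1/2}$.

\subsection{Empirical measures}
$\PM$ is the set of Borel probability measures on $\M$ with finite second
moment, and $W_2^2(\mu,\nu)$ is the minimum of $\int\sfd^2\dd\gamma$ over
the couplings $\gamma$ of $\mu$ and $\nu$. The space $(\PM,W_2)$ is
complete and separable, and $W_2$-convergence is equivalent to narrow
convergence together with convergence of the second moments about a fixed
point \cite[Theorems 6.9 and 6.18]{Villani}.

Let $\Emp_n$ and $\Av_n$ be as in \eqref{eq:EA}. By a monotone class
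argument, $\Av_ng$ is Borel whenever $g$ is bounded and Borel. The
coupling $\frac1n\sum_i\delta_{(x_i,y_i)}$ shows that
$W_2(\Emp_n(x),\Emp_n(y))\le n^{-1/2}\sfd_n(x,y)$. Hence, for
$F\in\Lip_b(\PM)$, we have $F\circ\Emp_n\in\Lip_b(\M^n)$ and
\begin{equation}\label{eq:restriction}
 n\big(\lip(F\circ\Emp_n)\big)^2\le(\lip F)^2\circ\Emp_n .
\end{equation}

\begin{lemma}[Law of large numbers]\label{le:LLN}
If $H:\PM\to\R$ is bounded and upper semicontinuous, then
$\limsup_n\Av_n(H\circ\Emp_n)\le H$ pointwise. If $H$ is bounded and
continuous, then $\Av_n(H\circ\Emp_n)\to H$ pointwise.
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent with law $\mu\in\PM$, and let
$\mu_n:=\Emp_n(\xi_1,\dots,\xi_n)$. Almost surely $\mu_n\to\mu$ narrowly,
by Varadarajan's theorem \cite[Theorem 11.4.1]{Dudley}, and the second
moments converge, by the strong law of large numbers. Thus
$W_2(\mu_n,\mu)\to0$ almost surely. Since $\Av_n(H\circ\Emp_n)(\mu)$ is
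the expectation of $H(\mu_n)$, Fatou's lemma gives the first claim. For
the second, apply the first to $\pm H$.
\end{proof}

\subsection{Smoothing by tensor products}
Let $\test_n$ be the span of the functions
$(\phi_1\otimes\dots\otimes\phi_n)(x):=\prod_i\phi_i(x_i)$ with
$\phi_i\in\test$. We will use the Weierstrass theorem in the following
form: a $\rmC^1$ function on an open subset of $\R^N$ can be approximated
by polynomials, together with its gradient, uniformly on any compact
subset.

\begin{lemma}\label{le:smoothing}
Let $\sigma$ be a finite positive Borel measure on $\M^n$, let
$q\in[1,\infty)$ and let $f\in\Lip_b(\M^n)$. There are $g_k\in\test_n$
such that
\[
 g_k\to f\text{ in }L^q(\sigma),\qquad
 \limsup_{k\to\infty}\int|\nabla g_k|^2\dd\sigma\le\int(\lip f)^2\dd\sigma.
\]
\end{lemma}

\begin{proof}
The claim is trivial for $f\in\test_n$, since then $\lip f=|\nabla f|$. By
Fatou's lemma, dominated convergence and a diagonal argument, it holds for
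$f$ if it holds for each term of a sequence $f_k\in\Lip_b(\M^n)$ with
\begin{equation}\label{eq:pointwise}
 \sup_{k,x}\big(|f_k|+\lip f_k\big)(x)<\infty,\qquad
 f_k\to f\quad\text{and}\quad\limsup_{k\to\infty}\lip f_k\le\lip f
 \quad\text{pointwise}.
\end{equation}

\step{1}{Case {\upshape(A)}, $f$ with compact support.}
Let $\supp f\subset K^n$ with $K\subset\M$ compact. Choose nonnegative
$\chi_1,\dots,\chi_J\in\test$, each supported in a chart, whose sum is at
most $1$ and equals $1$ near $K$. For $a\in\{1,\dots,J\}^n$, the function
$\chi_a:=\chi_{a_1}\otimes\dots\otimes\chi_{a_n}$ has compact support
$K_a$ in a product chart. Let $\tau_v$ be the translation by $v$ in this
chart, and let $\rho_k$ be a standard mollifier supported in
$\{|v|\le1/k\}$. For large $k$ the function
$f_{a,k}(x):=\int f(\tau_vx)\rho_k(v)\dd v$ is smooth near $K_a$.

Since the metric is smooth, there is $C$ such that, for $x\in K_a$ and
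small $v$, we have $\sfd_n(\tau_vx,x)\le C|v|$ and the differential of
$\tau_v$ at $x$ has Riemannian operator norm at most $1+C|v|$. Therefore
$f_{a,k}\to f$ uniformly on $K_a$, and
\begin{equation}\label{eq:mollified}
 |\nabla f_{a,k}(x)|\le(1+C/k)\sup_{\sfd_n(x,y)\le C/k}\lip f(y)
 \qquad\text{for }x\in K_a.
\end{equation}
Choose a polynomial $P_{a,k}$ in the coordinates of the chart with
$|P_{a,k}-f_{a,k}|+|\nabla(P_{a,k}-f_{a,k})|\le1/k$ on $K_a$. Then
$f_k:=\sum_a\chi_aP_{a,k}$ belongs to $\test_n$, because $\chi_a$ times a
monomial is a tensor product of test functions. As $\sum_a\chi_a=1$ near
$\supp f$,
\[
 f_k-f=\sum_a\chi_a(P_{a,k}-f),\qquad
 \nabla f_k=\sum_a\chi_a\nabla P_{a,k}+\sum_a(P_{a,k}-f)\nabla\chi_a .
\]
The first and last sums tend to $0$ uniformly. Now \eqref{eq:pointwise}
follows from \eqref{eq:mollified}, the bound $\sum_a\chi_a\le1$ and the
upper semicontinuity of $\lip f$.

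\step{2}{Case {\upshape(A)}, general $f$.}
Fix $o\in\M^n$ and set $f_k:=\big(1\wedge(2-\sfd_n(\cdot,o)/k)^+\big)f$.
These functions have compact support, since $\M^n$ is complete, and they
satisfy \eqref{eq:pointwise}.

\step{3}{Case {\upshape(B)}.}
Let $\Pi_k:\M^n\to(\R^k)^n$ act as $\pi^k$ on each component. Its adjoint
$\Pi_k^*$ is an isometric embedding, and $\Pi_k^*\Pi_kx\to x$ for every
$x$. Set $\tilde f_k:=f\circ\Pi_k^*$ and $f_k:=\tilde f_k\circ\Pi_k$. Then
\[
 \lip f_k=(\lip\tilde f_k)\circ\Pi_k\le(\lip f)\circ\Pi_k^*\Pi_k ,
\]
so \eqref{eq:pointwise} holds by upper semicontinuity. To obtain the claim
for $f_k$, apply case (A) with base $\R^k$ to $\tilde f_k$ and the measure
$(\Pi_k)_\sharp\sigma$, and compose the approximating functions with
$\Pi_k$.
\end{proof}

\section{The Wasserstein Sobolev space
\texorpdfstring{$H^{1,2}(\PM,W_2,\mm)$}{}}\label{sec:main}

Throughout this section $\M$ is as in (A) or (B), $\mm$ is a finite
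positive Borel measure on $\PM$, and $\W_2:=(\PM,W_2,\mm)$.

\subsection{The algebra of cylinder functions}
For $\phi\in\test$, the functional $\lin\phi(\mu):=\int\phi\dd\mu$ is
bounded and $\Lip(\phi)$-Lipschitz on $\PM$. For
$\pphi=(\phi_1,\dots,\phi_N)\in\test^N$ we write
$\lin\pphi:=(\lin{\phi_1},\dots,\lin{\phi_N})$.

\begin{definition}[Cylinder functions]
$\FC\subset\Lip_b(\PM)$ is the algebra of the functions
$F=\psi\circ\lin\pphi$, where $N\in\N$, $\pphi\in\test^N$ and $\psi$ is a
polynomial on $\R^N$. Given such a representation of $F$, we set
\[
 \rmD F[\mu]:=\sum_{j=1}^N\partial_j\psi(\lin\pphi(\mu))\,\nabla\phi_j .
\]
\end{definition}

The following formula is \cite[Proposition 4.9]{FSS} when $\M=\R^d$. We
include a direct proof.

\begin{proposition}\label{prop:lip}
For every representation of $F\in\FC$ and every $\mu\in\PM$ we have
$\lip F(\mu)=\|\rmD F[\mu]\|_{L^2(\mu)}$. In particular, $\pCE_2$
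satisfies the parallelogram law on $\FC$.
\end{proposition}

\begin{proof}
Fix $\mu$ and let
$u:=\sum_j\partial_j\psi(\lin\pphi(\mu))\phi_j\in\test$, so that
$\rmD F[\mu]=\nabla u$. The difference $F-\lin u$ is the composition of
the Lipschitz map $\lin\pphi$ with a polynomial whose gradient vanishes at
$\lin\pphi(\mu)$. Hence $\lip F(\mu)=\lip\lin u(\mu)$.

By \eqref{eq:Taylor},
$|u(y)-u(x)|\le|\nabla u(x)|\sfd(x,y)+C_u\sfd^2(x,y)$. Integrating with
respect to an optimal coupling of $\nu$ and $\nu'$ gives
\[
 |\lin u(\nu')-\lin u(\nu)|
 \le\|\nabla u\|_{L^2(\nu)}W_2(\nu,\nu')+C_uW_2^2(\nu,\nu').
\]
Letting $\nu,\nu'\to\mu$ we get
$\lip\lin u(\mu)\le\|\nabla u\|_{L^2(\mu)}$. Conversely, let $\mu_t$ be
the image of $\mu$ under $x\mapsto\exp_x(t\nabla u(x))$. Then
$W_2(\mu_t,\mu)\le t\|\nabla u\|_{L^2(\mu)}$, while \eqref{eq:Taylor}
gives
$\lin u(\mu_t)-\lin u(\mu)\ge(t-C_ut^2)\|\nabla u\|_{L^2(\mu)}^2$.
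Letting $t\downarrow0$ yields the opposite inequality.

Finally, any $F,G\in\FC$ can be represented with the same $\pphi$, and
then $\rmD(F\pm G)=\rmD F\pm\rmD G$.
\end{proof}

\begin{lemma}\label{le:average}
If $g\in\test_n$, then $\Av_ng\in\FC$ and
$(\lip\Av_ng)^2\le n\,\Av_n(|\nabla g|^2)$.
\end{lemma}

\begin{proof}
If $g=\phi_1\otimes\dots\otimes\phi_n$, then
$\Av_ng=\lin{\phi_1}\cdots\lin{\phi_n}$. By linearity, for every
$g\in\test_n$ we have $\Av_ng\in\FC$ and
\[
 \rmD\Av_ng[\mu](y)=\sum_{i=1}^n\int_{\M^{n-1}}
 \nabla_ig(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_n)\prod_{j\ne i}\dd\mu(x_j),
\]
where $\nabla_i$ is the gradient in the $i$-th variable. Proposition
\ref{prop:lip} and the Jensen and Cauchy--Schwarz inequalities give
\[
 \lip\Av_ng(\mu)\le\sum_{i=1}^n\|\nabla_ig\|_{L^2(\mu^{\otimes n})}
 \le\sqrt n\,\|\nabla g\|_{L^2(\mu^{\otimes n})}.\qedhere
\]
\end{proof}

\subsection{The density result}

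\begin{theorem}\label{thm:main}
$\FC$ is dense in $2$-energy: for every $F\in D^{1,2}(\W_2)$ there are
$F_n\in\FC$ with
\[
 F_n\to F\quad\mm\text{-a.e.},\qquad
 \lip F_n\to|\rmD F|_\star\quad\text{strongly in }L^2(\PM,\mm).
\]
If $F\in L^q(\PM,\mm)$ for some $q\in[1,\infty)$, the sequence can be
chosen to converge to $F$ in $L^q(\PM,\mm)$ as well.
\end{theorem}

\begin{proof}
By Lemma \ref{le:reduction}, it suffices to prove \eqref{eq:goal} for
$F\in\Lip_b(\PM)$ and $q\in[1,\infty)$. Let $f_n:=F\circ\Emp_n$, and let
$\sigma_n:=\int\mu^{\otimes n}\dd\mm(\mu)$ be the finite measure on $\M^n$
characterized by $\int h\dd\sigma_n=\int\Av_nh\dd\mm$ for bounded Borel
$h$. By Lemma \ref{le:smoothing} there is $g_n\in\test_n$ with
\[
 \|g_n-f_n\|_{L^q(\sigma_n)}\le\frac1n,\qquad
 \int|\nabla g_n|^2\dd\sigma_n\le\int(\lip f_n)^2\dd\sigma_n+\frac1{n^2}.
\]
We show that the cylinder functions $G_n:=\Av_ng_n$ have the required
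properties.

\step{1}{$G_n\to F$ in $L^q(\mm)$.}
Jensen's inequality gives
$\|G_n-\Av_nf_n\|_{L^q(\mm)}\le\|g_n-f_n\|_{L^q(\sigma_n)}\le1/n$.
Moreover $\Av_nf_n\to F$ pointwise by Lemma \ref{le:LLN}, and
$|\Av_nf_n|\le\sup|F|$.

\step{2}{$\limsup_n\pCE_2(G_n)\le\pCE_2(F)$.}
By Lemma \ref{le:average}, the choice of $g_n$ and \eqref{eq:restriction},
\[
 \pCE_2(G_n)\le n\int|\nabla g_n|^2\dd\sigma_n
 \le n\int(\lip f_n)^2\dd\sigma_n+\frac1n
 \le\int\Av_n\big((\lip F)^2\circ\Emp_n\big)\dd\mm+\frac1n .
\]
The last integrand is bounded by $\Lip(F)^2$. By Lemma \ref{le:LLN} with
$H=(\lip F)^2$, its pointwise upper limit is at most $(\lip F)^2$. Fatou's
lemma concludes the proof.
\end{proof}

\begin{corollary}\label{cor:Hilbert}
$H^{1,2}(\W_2)$ is a separable Hilbert space in which $\FC$ is strongly
dense.
\end{corollary}

\begin{proof}
Let $F,G\in H^{1,2}(\W_2)$, and let $F_n,G_n$ be given by Theorem
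\ref{thm:main} with $q=2$. By \eqref{eq:CE} and Proposition
\ref{prop:lip},
\begin{align*}
 \CE_2(F+G)+\CE_2(F-G)
 &\le\liminf_{n\to\infty}\big(\pCE_2(F_n+G_n)+\pCE_2(F_n-G_n)\big)\\
 &=2\CE_2(F)+2\CE_2(G).
\end{align*}
The same inequality for the pair $F+G$, $F-G$ is the reverse one, so the
norm is Hilbertian. Next,
\[
 \CE_2(F_n-F)\le2\pCE_2(F_n)+2\CE_2(F)-\CE_2(F_n+F).
\]
Since $\pCE_2(F_n)\to\CE_2(F)$ and $\liminf_n\CE_2(F_n+F)\ge4\CE_2(F)$, we
get $F_n\to F$ in $H^{1,2}(\W_2)$. Finally, the inclusion of
$H^{1,2}(\W_2)$ into the separable space $L^2(\mm)$ is injective, so its
adjoint has dense range and $H^{1,2}(\W_2)$ is separable.
\end{proof}

\begin{remark}[Larger algebras]
Both density statements pass to any algebra between $\FC$ and
$\Lip_b(\PM)$. This covers the $\rmC^1$ cylinder functions of
\cite[Theorems 4.10, 6.2 and 6.4]{FSS}, which treat $\R^d$, manifolds and
Hilbert spaces respectively. If $\pCE_2$ is a closable quadratic form on
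such an algebra, its closure is its lower semicontinuous envelope in
$L^2(\mm)$, which is $\CE_2$ by Theorem \ref{thm:main}. Since
$1$-Lipschitz functions satisfy $|\rmD F|_\star\le1$ \cite{AGS14}, the
estimate \eqref{eq:criterion} for $W_2(\cdot,\nu)$ is now a consequence of
the theorem.
\end{remark}

\section{Density of general unital algebras}\label{sec:criterion}

We return to the setting of Section \ref{sec:metric} and prove
\cite[Theorem 2.13]{FSS}. In place of the Hopf--Lax semigroup we use
McShane's representation of a Lipschitz function as an infimum of cones
\cite{McShane}, with slopes adapted to the local Lipschitz constants. Such
adapted cones were used for an extension problem by Di Marino, Gigli and
Pratelli \cite{DGP}.

\begin{theorem}\label{thm:criterion}
Let $\alg$ be a unital subalgebra of $\Lip_b(X)$ satisfying
\eqref{eq:criterion} for every $y$ in a dense set $Y\subset X$. Then
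$\alg$ is dense in $p$-energy.
\end{theorem}

Let $S$ be the set of pairs $(f,G)$ such that $G$ is a $(p,\alg)$-relaxed
gradient of $f$. By \eqref{eq:Mazur}, $S$ is the closure in
$L^0\times L^p$ of $\{(g,G):g\in\alg,\ \lip g\le G\}$. We need three
standard rules (compare \cite[Section 3.1]{Savare}).

\begin{lemma}\label{le:rules}
Let $(f_k,G_k)\in S$ for $k\in\N$, and let $\ff:=(f_1,\dots,f_N)$.
\begin{enumerate}[\rm(a)]
\item If $f_k\to f$ in $L^0$, the $G_k$ are uniformly bounded and
$\limsup_kG_k\le G\in L^p$, then $(f,G)\in S$.
\item If $\psi\in\rmC^1(\R^N)$ has bounded gradient, then
$\big(\psi(\ff),\sum_{k\le N}|\partial_k\psi(\ff)|G_k\big)\in S$.
\item If $G_1,\dots,G_N$ are bounded, $f:=\min_{k\le N}f_k$ and
$G(x):=\max\{G_k(x):k\le N,\ f_k(x)=f(x)\}$, then $(f,G)\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $(f_k,G_k\vee G)\in S$ and $G_k\vee G\to G$ in $L^p$.

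(b) Suppose first that $f_k\in\alg$ and $\lip f_k\le G_k$. For a
polynomial $\psi$ the claim follows from $\psi(\ff)\in\alg$ and
$\lip\psi(\ff)\le\sum_k|\partial_k\psi(\ff)|\lip f_k$. As $\ff$ is
bounded, the Weierstrass theorem extends it to every $\psi\in\rmC^1$. In
general, approximate each $(f_k,G_k)$ as in \eqref{eq:Mazur} and use that
$\nabla\psi$ is bounded and continuous.

(c) Apply (b) to $\psi_\beta(t):=-\beta^{-1}\log\sum_{k\le N}e^{-\beta t_k}$,
whose partial derivatives are nonnegative with sum $1$. As
$\beta\to\infty$ we have $\psi_\beta(t)\to\min_jt_j$, and
$\partial_k\psi_\beta(t)\to0$ unless $t_k=\min_jt_j$. Now use (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{le:reduction} with $q=0$ and by \eqref{eq:Mazur}, it
suffices to show that $(f,\lip f)\in S$ for every $f\in\Lip_b(X)$. Let
$L:=\Lip(f,X)$ and $r>0$. Choose $\theta\in\rmC^1(\R)$ with
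$0\le\theta'\le3$, $\theta=0$ on $(-\infty,r]$ and $\theta(s)\ge s$ for
$s\ge2r$. For $y\in Y$ set
\[
 \ell_y:=\Lip\big(f,\rmB(y,2r)\big)+r,\qquad
 h_y:=f(y)+\ell_y\sfd_y+L\,\theta(\sfd_y).
\]
Considering separately the sets $\{\sfd_y<2r\}$ and $\{\sfd_y\ge2r\}$, we
find
\begin{equation}\label{eq:cones}
 f+r\,\sfd_y\le h_y\le f+C\,\sfd_y,\qquad C:=5L+r.
\end{equation}
By \eqref{eq:criterion} and Lemma \ref{le:rules}(b), $h_y$ has the
$(p,\alg)$-relaxed gradient $\ell_y+L\theta'(\sfd_y)$, which is at most
$C$ and equals $\ell_y$ on $\rmB(y,r)$.

Let $(y_k)$ be a dense sequence in $Y$, and set
$u_N:=\min_{k\le N}h_{y_k}$ and $\delta_N:=\min_{k\le N}\sfd_{y_k}$. Then
$\delta_N\to0$ pointwise, and $f\le u_N\le f+C\delta_N$ by
\eqref{eq:cones}. If the index $k$ attains the minimum defining $u_N(x)$,
\eqref{eq:cones} also gives $r\,\sfd(x,y_k)\le C\delta_N(x)$. So, for
fixed $x$ and large $N$, every such index satisfies $\sfd(x,y_k)<r$, and
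therefore $\ell_{y_k}\le\Lip(f,\rmB(x,3r))+r$. Lemma \ref{le:rules}(c) and
(a) show that the bounded lower semicontinuous function
$x\mapsto\Lip(f,\rmB(x,3r))+r$ is a $(p,\alg)$-relaxed gradient of $f$.
Letting $r\downarrow0$ and using (a) once more, we obtain
$(f,\lip f)\in S$.
\end{proof}

\end{document}
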